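\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Dn}{\mathcal D_n^+}

\title{A Comparison Inequality Approach\\ to Large Dimensional Robust Scatter Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Louart and Couillet on the resolvent of the regularized robust scatter matrix of data $x_i=\sqrt{\tau_i}z_i+m$, where the $z_i$ are independent concentrated vectors. One elementary \emph{comparison inequality} between two resolvents controls all the fixed point equations of the problem. It gives the announced tail $e^{-cn\varepsilon^2}$, where the original argument loses a factor $\log n$ in the exponent. The printed statement has a superfluous factor $1/p$ and omits a term of rank at most two due to the signal $m$. We prove the corrected statement under the original assumptions.
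\end{abstract}

\section{Introduction}

Given data $X=(x_1,\ldots,x_n)\in\R^{p\times n}$, a parameter $\gamma>0$ and a weight function $u$, the regularized M-estimator of scatter \cite{Mar,OT} is the nonnegative solution of
\begin{equation}\label{eq:hatC}
 \hat C=\frac1n\sum_{i=1}^n u\Big(\frac1n x_i^T(\hat C+\gamma I_p)^{-1}x_i\Big)x_ix_i^T .
\end{equation}
Every weight in this sum depends on the whole sample. When $p$ and $n$ are comparable, the weights are nevertheless almost deterministic. This was shown asymptotically for the unregularized estimator and elliptical data in \cite{CPS}, and for regularized estimators in \cite{Aug}. Romanov, Kur and Nadler \cite{RKN} bound the largest deviation of the weights at finite $n$, for identically distributed data and non-increasing $u$. Couillet, Kammoun and Pascal \cite{CKP} observed, for the regularized Tyler estimator of elliptical data, that the deviations average out in bilinear forms.

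Louart and Couillet \cite[Theorem~2.1]{LC} state a deterministic equivalent for the resolvent of $\hat C$ which allows different laws, unbounded scales $\tau_i$ and non-monotonic $u$. (We refer throughout to the arXiv text of \cite{LC}.) Their proof develops a fixed point and perturbation theory for a semi-metric without triangle inequality, and imports the deterministic equivalent of sample covariance matrices from a separate paper. We keep their plan, which is to test the equation of the weights at a deterministic trial point, and we shorten its execution in three ways.

First, we compare two resolvents by an inequality which is \emph{linear} in the relative errors on the weights, and whose coefficients involve only one of the two resolvents (Lemma~\ref{lem:comp}). A maximum principle then gives one fixed point theorem (Theorem~\ref{th:fp}), which replaces the theory of the semi-metric.

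Second, the same theorem yields the deterministic equivalent for fixed weights in about a page (Proposition~\ref{pro:de}). We use no result of random matrix theory and no Hanson--Wright inequality. Apart from linear algebra, we only call on Brouwer's theorem and on textbook facts about nets and sub-Gaussian variables.

Third, the inequality involves an \emph{average} of the errors. The proof in \cite{LC} goes through their maximum, and so reaches only the tail $e^{-cn\varepsilon^2/\log n}$ \cite[Corollary~4.9]{LC}. The average gives the stated tail.

Several ingredients are borrowed. Stable mappings and the function $\eta$ come from \cite{LC}, whose Lemma~3.2 is a uniform-norm precursor of Lemma~\ref{lem:comp}. The description of $\eta$ as an inverse function is that of \cite{CPS}. The upper bound in Lemma~\ref{lem:comp} is a form of the majorization used for algorithmic purposes by Sun, Babu and Palomar \cite[Section~IV-A]{SBP}. Measuring errors by ratios goes back to Thompson \cite{Tho}, and is applied to the related equation of Lewis weights in \cite{CP}. The leave-one-out computation is the classical one \cite{SB}, carried out for concentrated vectors in \cite{LC18,Lou,Cho}.

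\section{Main Result}\label{sec:main}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_*$ for the nuclear norm and $\|\cdot\|_4$ for the $\ell^4$ norm. Symmetric matrices are ordered as quadratic forms. The set $\Dn$ of positive diagonal matrices is identified with $(0,\infty)^n$, and functions act on it entrywise.

The letters $K,c$ denote positive constants which may change from line to line. They depend only on $\gamma$, $u$, the number $z_0$ below and the constants in the hypotheses, and $O(t)$ stands for a quantity bounded by $Kt$. We take $n$ larger than such a constant; for smaller $n$ the probability bounds hold by enlarging $K$.

Let $p\le Kn$ and $x_i=\sqrt{\tau_i}z_i+m$, and put $\mu_i=\E z_i$, $C_i=\E z_iz_i^T$, $M_i=\E x_ix_i^T$. The hypotheses are Assumptions 1--9 of \cite{LC}:
\begin{itemize}
\item The columns of $Z=(z_1,\ldots,z_n)$ are independent, $\|\mu_i\|\le K$ and $\tr C_i\ge cn$. Every $1$-Lipschitz real function\footnote{We only need functions that are Lipschitz for the spectral norm. This asks less than concentration for the Frobenius norm.} $F$ satisfies
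\begin{equation}\label{eq:conc}
 \P(|F(Z)-\E F(Z)|\ge t)\le Ke^{-ct^2},\qquad t>0 .
\end{equation}
\item The $\tau_i>0$ are deterministic and $\frac1n\sum_i\tau_i\le K$.
\item The vector $m$ is deterministic and $\|m\|\le K$.
\item The function $u:(0,\infty)\to(0,\infty)$ is bounded, $tu(t)$ is non-decreasing, $u(t)/t$ is non-increasing, and $\kappa:=\sup_t tu(t)<1$.
\end{itemize}
A vector $x_i=0$ contributes zero to \eqref{eq:hatC}.

Define $\eta:(0,\infty)\to(0,\infty)$ by
\[
 \eta(t)=\frac{t}{1+tu(\eta(t))} .
\]
For a family $S=(S_1,\ldots,S_n)$ of nonzero nonnegative symmetric matrices, $w\in\Dn$ and $z>0$, define $\Lambda_z^S(w)\in\Dn$ and $\tilde Q_z^S(w)$ by
\[
 \Lambda_z^S(w)_i=\frac1n\tr\big(S_i\tilde Q^S_z(w)\big),\qquad
 \tilde Q_z^S(w)=\Big(zI_p+\frac1n\sum_{j=1}^n\frac{w_jS_j}{1+w_j\Lambda_z^S(w)_j}\Big)^{-1}.
\]
We apply this to $C=(C_i)$ and $M=(M_i)$. Finally, let $Q_z=(zI_p+\hat C)^{-1}$.

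\begin{theorem}\label{th:main}
Fix $z_0>0$. Let $z\ge z_0$, and let $A$ be a deterministic $p\times p$ matrix with $\|A\|_*\le1$.
\begin{enumerate}
\item[(i)] The equations defining $\hat C$, $\eta$ and $\Lambda_z^S(w)$ have unique solutions. So do the equations
\[
 U=\tau\cdot u\circ\eta\big(\tau\Lambda^C_\gamma(U)\big),\qquad
 W=u\circ\eta\big(\Lambda_\gamma^M(W)\big)
\]
in $\Dn$. Moreover $\|U\|\le K$, and $U=\tau W$ when $m=0$.
\item[(ii)] For all $\varepsilon>0$,
\[
 \P\Big(\big|\tr(AQ_z)-\tr\big(A\tilde Q_z^M(W)\big)\big|\ge\varepsilon\Big)\le Ke^{-cn\varepsilon^2}.
\]
\item[(iii)] The difference $\tilde Q_z^M(W)-\tilde Q_z^C(U)$ is the sum of a matrix of rank at most two and norm $O(\|m\|)$, and of a matrix of norm $O(1/n)$. Consequently, for all $\varepsilon>0$,
\begin{equation}\label{eq:printed}
 \P\Big(\big|\tr(AQ_z)-\tr\big(A\tilde Q_z^C(U)\big)\big|\ge\varepsilon+K\|m\|\,\|A\|\Big)\le Ke^{-cn\varepsilon^2}.
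\end{equation}
\end{enumerate}
\end{theorem}

The term $K\|m\|\|A\|$ can be dropped from \eqref{eq:printed} as soon as it is $O(n^{-1/2})$. This covers every $A$ when $m=0$. It also covers the Stieltjes transform, $A=I_p/p$, for every $m$, since the hypotheses force $p\ge cn$.

\begin{remark}[The printed statement]\label{rem:printed}
Theorem~2.1 of \cite{LC} is \eqref{eq:printed} without the term $K\|m\|\|A\|$ and with a factor $1/p$ before the second trace. The factor is a misprint, as $A=I_p/p$ shows. The omission of $m$ makes the statement false for some $A$.

Indeed, take $p=n$, $z_i\sim\mathcal N(0,I_p)$, $\tau_i=\gamma=z=\|m\|=1$ and $A=mm^T$. By uniqueness, all the weights are independent of $i$, so that
\[
 \tilde Q^C_1(U)=(1+v^0)^{-1}I_p,\qquad \tilde Q_1^M(W)=\big((1+v)I_p+v\,mm^T\big)^{-1},
\]
where $v^0>0$ does not depend on $n$. By (iii), $v\to v^0$. By (ii), $m^TQ_1m$ tends in probability to $1/(1+2v^0)$, and not to $1/(1+v^0)$.

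In general, (ii) shows that the printed bound, without its factor $1/p$, holds exactly when $\tr\big(A(\tilde Q^M_z(W)-\tilde Q_z^C(U))\big)=O(n^{-1/2})$. Thus Theorem~\ref{th:main} contains all its valid instances.
\end{remark}

\section{Preliminaries on the resolvent}

For $v\in[0,\infty)^n$ and a family $S$ as above, set
\[
 Q^S(v)=\Big(I_p+\frac1n\sum_{j=1}^nv_jS_j\Big)^{-1},\qquad I^S(v)_i=\frac1n\tr\big(S_iQ^S(v)\big)>0 .
\]
We write $Q^X,I^X$ when $S_i=x_ix_i^T$, and $\Lambda^S,\tilde Q^S$ for $\Lambda^S_1,\tilde Q^S_1$. Other values of $z$ reduce to $z=1$ through
\begin{equation}\label{eq:scale}
 z\Lambda_z^S(w)=\Lambda^S(w/z),\qquad z\tilde Q_z^S(w)=\tilde Q^S(w/z).
\end{equation}

\subsection{A comparison inequality}

For $s,t>0$, let
\[
 d(s,t)=\max\Big(\frac st,\frac ts\Big)-1=\frac{|s-t|}{\min(s,t)},
\]
and let $d(0,t)=d(t,0)=\infty$. Clearly
\begin{equation}\label{eq:tri}
 1+d(s,t)\le(1+d(s,r))(1+d(r,t)).
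\end{equation}
A mapping $f:(0,\infty)\to(0,\infty)$ is \emph{stable} if $d(f(s),f(t))\le d(s,t)$ for all $s,t$. This says that $s/t\le f(t)/f(s)\le t/s$ for $s\le t$, that is, $tf(t)$ is non-decreasing and $f(t)/t$ is non-increasing. Stable mappings are continuous. They include $u$, the identity and the positive constants, and they are closed under sums, reciprocals and composition.

\begin{lemma}\label{lem:comp}
Let $v,v'\in\Dn$, $Q=Q^S(v)$, $Q'=Q^S(v')$ and $\delta_j\ge d(v_j,v_j')$. Put $H=\frac1n\sum_j\delta_jv_jQS_jQ$. For every nonzero $T\ge0$,
\[
 d\big(\tr(TQ'),\tr(TQ)\big)\le\frac{\tr(TH)}{\tr(TQ)} .
\]
In particular $|a^T(Q'-Q)a|\le a^THa\le\|a\|^2\max_j\delta_j$ for all $a\in\R^p$.
\end{lemma}

\begin{proof}
Since $v_j'\le(1+\delta_j)v_j$, we have $QQ'^{-1}Q\le Q+H$. By the Cauchy--Schwarz inequality,
\[
 \tr(TQ)^2\le\tr(TQ')\tr(TQQ'^{-1}Q)\le\tr(TQ')\tr\big(T(Q+H)\big),
\]
which bounds $\tr(TQ)/\tr(TQ')$ as required.

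For the reverse ratio, add the inequalities $2a^Tb\le\|a\|^2+\|b\|^2$ and
\[
 \frac2nv_j\,a^TS_jb\le\frac1nv_j'\,a^TS_ja+\frac1n\frac{v_j^2}{v_j'}\,b^TS_jb,\qquad j\le n .
\]
As $v_j^2/v_j'\le(1+\delta_j)v_j$, this gives $2a^TQ^{-1}b\le a^TQ'^{-1}a+b^TQ^{-1}(Q+H)Q^{-1}b$. The choice $a=Q'x$, $b=Qx$ yields $Q'\le Q+H$.

For the last assertion take $T=aa^T$, and note that
\begin{equation}\label{eq:ward}
 \frac1n\sum_jv_jQS_jQ=Q-Q^2\le I_p .\qedhere
\end{equation}
\end{proof}

\subsection{Fixed point theorem}

Given stable mappings $f_1,\ldots,f_n$, we write $f(\Delta)=(f_i(\Delta_i))_{i\le n}$.

\begin{theorem}\label{th:fp}
If the $f_i$ are stable and bounded, the equation $\Delta=I^S(f(\Delta))$ has a unique solution in $\Dn$. Moreover, for any $D\in\Dn$, put $v=f(D)$, $Q=Q^S(v)$ and
\[
 r_i=d\big(D_i,I^S(v)_i\big),\qquad J_{kj}=\frac{v_j\tr(S_kQS_jQ)}{n\tr(S_kQ)} .
\]
If $Q\ge I_p/N$ and $\max_ir_i\le1/(2N)$ for some $N\ge1$, then for all $i$,
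\begin{equation}\label{eq:fp}
 d(\Delta_i,D_i)\le2Nr_i+8N^2\max_k\sum_{j\ne k}J_{kj}r_j\le10N^2\max_jr_j .
\end{equation}
\end{theorem}

\begin{proof}
The continuous map $v\mapsto f(I^S(v))$ sends the cube $[0,\max_i\sup f_i]^n$ into itself. It has a fixed point $v^*$ by Brouwer's theorem, and $I^S(v^*)$ is a solution.

Let $\Delta$ be any solution and $\delta_i=d(\Delta_i,D_i)$. By stability, $d(f_j(\Delta_j),v_j)\le\delta_j$. Lemma~\ref{lem:comp} with $T=S_k$ and \eqref{eq:tri} then give
\[
 \delta_k\le r_k+(1+r_k)\sum_jJ_{kj}\delta_j .
\]
We have $J_{kj}\ge0$, and $\sum_jJ_{kj}\le1-1/N$ by the identity in \eqref{eq:ward}. Hence $(1+r_k)\sum_jJ_{kj}\le1-1/(2N)$. Suppose that $e=\max_j(\delta_j-2Nr_j)$ is positive, and let $k$ attain it. Inserting $\delta_j\le2Nr_j+e$ above,
\[
 2Nr_k+e\le r_k+\Big(1-\frac1{2N}\Big)(2Nr_k+e)+4N\sum_{j\ne k}J_{kj}r_j .
\]
The terms in $r_k$ cancel, leaving $e\le8N^2\sum_{j\ne k}J_{kj}r_j$. This proves \eqref{eq:fp}. If $D$ is another solution then $r=0$, so $D=\Delta$.
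\end{proof}

The choice $f_i(t)=w_i/(1+w_it)=(t+1/w_i)^{-1}$ shows that $\Lambda^S(w)$, hence $\Lambda_z^S(w)$, is well defined.

\subsection{Concentration and deterministic equivalent for fixed weights}

We use the sub-Gaussian norm $\|\cdot\|_{\psi_2}$ \cite[Section~2.5]{Ver}. Up to the values of the constants, $\|\zeta\|_{\psi_2}\le Kn^{-1/2}$ is equivalent to $\P(|\zeta|\ge t)\le Ke^{-cnt^2}$ for all $t>0$. Such a tail bound is automatic for $t\le Kn^{-1/2}$.

By \eqref{eq:conc} for linear forms, $\|C_i\|\le K$ and $\|M_i\|\le K(1+\tau_i)$. Also $\tr M_i\ge\tau_i(\tr C_i-\|\mu_i\|^2)\ge cn\tau_i$. Since $\frac1n\sum_i\tau_i\le K$, it follows that
\begin{equation}\label{eq:lower}
 Q^M(v)\ge cI_p\quad\text{and}\quad I^M(v)_i\ge c\tau_i\qquad\text{whenever }0\le v\le K .
\end{equation}
The same holds for the family $\tau C=(\tau_iC_i)$, which is the case $m=0$.

Call deterministic weights $w$ \emph{admissible} if $0\le w_i\le K/(1+\tau_i)$. For such weights, put
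\[
 y_i=\sqrt{w_i}\,x_i,\qquad B=n^{-1/2}(y_1,\ldots,y_n),\qquad G=Q^X(w)=(I_p+BB^T)^{-1}.
\]
Then $B$ is a $Kn^{-1/2}$-Lipschitz function of $Z$. Moreover $\|\E y_i\|\le K$, $\|w_iM_i\|\le K$ and $\E(a^Ty_i)^4\le K\|a\|^4$.

Let $B_i,G_i$ be the matrices obtained by replacing $w_i$ with $0$. They correspond to admissible weights and are independent of $x_i$. With $\xi_i=\frac1nx_i^TG_ix_i$ and $b_i=(1+w_i\xi_i)^{-1}\le1$, the Sherman--Morrison formula reads
\begin{equation}\label{eq:sm}
 Gx_i=b_iG_ix_i,\qquad G_i-G=\frac{b_i}nG_iy_iy_i^TG_i\ge0 .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $w$ be admissible and let $a$ be a deterministic unit vector.
\begin{enumerate}
\item[(a)] There is a constant $N\ge1$ such that $G\ge I_p/N$ with probability at least $1-Ke^{-n}$.
\item[(b)] $\|a^T(G-\E G)a\|_{\psi_2}\le Kn^{-1/2}$.
\item[(c)] $\|B^TGa\|\le1$, and $\P(\|B^TGa\|_4^2\ge K\varepsilon)\le Ke^{-cn\varepsilon}$ for all $\varepsilon\ge n^{-1/2}$.
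\end{enumerate}
\end{lemma}

\begin{proof}
The norm $\|B\|$ is at most twice the maximum of $s^TBt$ over two $1/4$-nets of the unit spheres, with at most $9^p$ and $9^n$ points \cite[Sections~4.2 and~4.4]{Ver}. Since $\|\E B\|\le K$, a union bound in \eqref{eq:conc} gives (a).

Next, observe that
\[
 \begin{pmatrix}Ga\\B^TGa\end{pmatrix}=\begin{pmatrix}I_p&B\\-B^T&I_n\end{pmatrix}^{-1}\begin{pmatrix}a\\0\end{pmatrix}.
\]
The block matrix is the identity plus a skew-symmetric matrix, so its inverse has norm at most $1$. Hence the left side has norm at most $1$ and, by the resolvent identity, is $1$-Lipschitz in $B$. Thus $a^TGa$ and $\|B^TGa\|_4$ are $Kn^{-1/2}$-Lipschitz in $Z$, which gives (b). By \eqref{eq:sm} and independence,
\[
 \E\|B^TGa\|_4^4\le\frac1{n^2}\sum_j\E(y_j^TG_ja)^4\le\frac Kn .
\]
So $\E\|B^TGa\|_4\le K\sqrt\varepsilon$, and (c) follows from \eqref{eq:conc} with deviation $\sqrt\varepsilon$.
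\end{proof}

\begin{proposition}\label{pro:de}
Let $w\in\Dn$ be admissible. For every deterministic unit vector $a$, every $i$ and every $t\in(0,1]$,
\[
 \|a^T(G-\tilde Q^M(w))a\|_{\psi_2}\le Kn^{-1/2},\qquad
 \P\big(d(\xi_i,\Lambda^M(w)_i)\ge t\big)\le Ke^{-cnt^2}.
\]
\end{proposition}

\begin{proof}
We apply Theorem~\ref{th:fp} at the trial point $D_i=\E\xi_i=\frac1n\tr(M_i\bar G_i)$, where $\bar G_i=\E G_i$. By Lemma~\ref{lem:conc}(a), $\bar G_i\ge cI_p$, so $D_i\ge c\tau_i$.

For $x_i\neq0$, write
\[
 \frac{\xi_i}{D_i}=\frac{x_i^TG_ix_i}{x_i^T\bar G_ix_i}\cdot F^2,\qquad F=\frac{\|\bar G_i^{1/2}x_i\|}{\sqrt{nD_i}} .
\]
By Lemma~\ref{lem:conc}(b), applied to $G_i$ conditionally on $x_i$, the first factor is within $t/10$ of $1$ outside an event of probability $Ke^{-cnt^2}$. The same is true of $F$. Indeed, $F$ is $Kn^{-1/2}$-Lipschitz in $Z$ and $\E F^2=1$, whence $|1-\E F|\le(\operatorname{Var}F)^{1/2}\le Kn^{-1/2}$. Therefore
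\begin{equation}\label{eq:xi}
 \P(d(\xi_i,D_i)\ge t)\le Ke^{-cnt^2},\qquad0<t\le1 .
\end{equation}

Put $\tilde b_i=(1+w_iD_i)^{-1}$ and $Q=Q^M(w\tilde b)$. As $|b_i-\tilde b_i|\le\min(1,d(\xi_i,D_i))$, we get $\E(b_i-\tilde b_i)^2\le K/n$. By \eqref{eq:sm}, $I_p-G=GBB^T=\frac1n\sum_ib_iG_iy_iy_i^T$. Taking expectations,
\[
 I_p-(\E G)Q^{-1}=\frac1n\sum_{i=1}^n\Big(\E\big[(b_i-\tilde b_i)G_iy_iy_i^T\big]+\tilde b_i(\bar G_i-\E G)\,w_iM_i\Big).
\]
For unit vectors $a,a'$, H\"older's inequality with exponents $2,4,4$ gives
\[
 \E\big[|b_i-\tilde b_i|\,|a^TG_iy_i|\,|y_i^Ta'|\big]\le Kn^{-1/2}.
\]
Also $0\le\bar G_i-\E G\le\frac1n\E[G_iw_iM_iG_i]\le\frac KnI_p$, by \eqref{eq:sm}. Hence
\[
 \|Q-\E G\|\le Kn^{-1/2},\qquad\|Q-\bar G_i\|\le Kn^{-1/2}.
\]

Both $Q$ and $\bar G_i$ are at least $cI_p$, so the second bound gives $d(D_i,I^M(w\tilde b)_i)\le Kn^{-1/2}$. Theorem~\ref{th:fp} with $f_i(s)=w_i/(1+w_is)$ yields $d(\Lambda^M(w)_i,D_i)\le Kn^{-1/2}$. Lemma~\ref{lem:comp} then yields $\|\tilde Q^M(w)-Q\|\le Kn^{-1/2}$. The two claims now follow from Lemma~\ref{lem:conc}(b), and from \eqref{eq:xi} and \eqref{eq:tri}.
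\end{proof}

\section{Estimation of the robust scatter matrix}

\subsection{Setting and strategy}

Replacing $u$ by $t\mapsto u(t/\gamma)/\gamma$ preserves the hypotheses. It turns $\eta$ into $\gamma\eta(\cdot/\gamma)$ and, by \eqref{eq:scale}, divides $\hat C$, $U$ and $W$ by $\gamma$. We may therefore assume that $\gamma=1$.

The solutions of \eqref{eq:hatC} are then the matrices
\[
 \hat C=\frac1nXu(\hat\Delta)X^T\qquad\text{with}\qquad\hat\Delta=I^X(u(\hat\Delta)).
\]
Theorem~\ref{th:fp}, applied to the nonzero columns, shows that $\hat C$ exists and is unique. We first construct $W$, then compare $u(\hat\Delta)$ with $W$, and finally compare $\tau W$ with $U$.

\subsection{Definition of the deterministic weights}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
The equation for $\eta$ is equivalent to $t=\eta/(1-\eta u(\eta))$. The right side is an increasing bijection of $(0,\infty)$, so $\eta$ is well defined and increasing. The ratio $\eta(t)/t=1-\eta(t)u(\eta(t))$ is non-increasing and at least $1-\kappa$. Hence $\eta$ is stable, and so are
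\[
 h=u\circ\eta\qquad\text{and}\qquad g:t\mapsto\frac{h(t)}{1+th(t)}=\frac1{t+1/h(t)} .
\]
Since $u$ is bounded and $th(t)\le\kappa/(1-\kappa)$, we have $g(t)\le h(t)\le K/(1+t)$.

By the definition of $\Lambda^M$, the equation $W=h(\Lambda^M(W))$ holds if and only if
\[
 W=h(L)\qquad\text{with}\qquad L=I^M(g(L)),
\]
and then $L=\Lambda^M(W)$. Theorem~\ref{th:fp} provides a unique such $L$. By \eqref{eq:lower}, $L_i\ge c\tau_i$. Thus $W_i\le K/(1+\tau_i)$: the weights $W$ are admissible.

Let $L^0,W^0$ be the same objects for $m=0$, that is, for the family $\tau C$. The definitions give
\[
 \Lambda_z^{\tau C}(w)=\tau\Lambda_z^C(\tau w),\qquad\tilde Q_z^{\tau C}(w)=\tilde Q_z^C(\tau w).
\]
So the equation for $U$ has the unique solution $U=\tau W^0$, and $\|U\|\le K$.
\end{proof}

\subsection{Concentration of the resolvent}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
The matrix $Q_z-\tilde Q^M_z(W)$ is symmetric, so we may replace $A$ by its symmetric part. Then $A=\sum_l\alpha_la_la_l^T$ with unit vectors $a_l$ and $\sum_l|\alpha_l|\le1$. By the triangle inequality for $\|\cdot\|_{\psi_2}$, it is enough to treat $A=aa^T$ with $\|a\|=1$.

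Let $B,G,B_k,G_k,\xi_k,b_k,N$ refer to the weights $W$, and let $B',G'$ refer to the weights $W/z$. The latter are admissible uniformly in $z\ge z_0$. By \eqref{eq:scale} and Proposition~\ref{pro:de}, it remains to show that $\zeta=a^T(zQ_z-G')a$ satisfies $\|\zeta\|_{\psi_2}\le Kn^{-1/2}$. As $|\zeta|\le1$, this follows from
\begin{equation}\label{eq:goal}
 \P(|\zeta|>K\varepsilon)\le Ke^{-cn\varepsilon^2}\qquad\text{for }n^{-1/2}\le\varepsilon\le\frac1{4N},
\end{equation}
which we now prove.

\medskip\noindent\emph{Step 1: the residuals.}
Take the trial point $D=\eta(L)$. Then $u(D)=W$ and $D_i=L_i/(1+W_iL_i)$, while $I^X(W)_i=\xi_i/(1+W_i\xi_i)$ by \eqref{eq:sm}. The mapping $t\mapsto t/(1+W_it)$ is stable, so
\[
 r_i:=d\big(D_i,I^X(W)_i\big)\le d(\xi_i,L_i).
\]
Put $s_i=\max\{\min(r_i,1)-\varepsilon,\,0\}$. By Proposition~\ref{pro:de},
\[
 \E\|s\|^2\le n\int_0^\infty2t\,Ke^{-cn(\varepsilon+t)^2}\,dt\le Ke^{-cn\varepsilon^2}.
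\]
By Markov's inequality, $\|s\|\le1/(4N)$ outside an event of probability $Ke^{-cn\varepsilon^2}$. In that case $r_i\le\varepsilon+s_i\le1/(2N)$ for all $i$. In particular no $x_i$ vanishes.

\medskip\noindent\emph{Step 2: averages of the residuals.}
Consider the vectors
\[
 \beta^{(0)}=B'^TG'a,\qquad\beta^{(k)}=B_k^TG_k\frac{x_k}{\|x_k\|}\quad(1\le k\le n),
\]
with $\beta^{(k)}=0$ if $x_k=0$. Apply Lemma~\ref{lem:conc}(c) to each of them, conditionally on $x_k$ when $k\ge1$. They have norm at most $1$, and they all satisfy $\|\beta^{(k)}\|_4^2\le K\varepsilon$ outside an event of probability $(n+1)Ke^{-cn\varepsilon}$. Since $n\varepsilon\ge\sqrt n$ and $\varepsilon\le1$, this probability is at most $Ke^{-cn\varepsilon^2}$, with new constants.

From now on we work outside these two events, and we also assume $G\ge I_p/N$, as Lemma~\ref{lem:conc}(a) allows. By the Cauchy--Schwarz inequality,
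\begin{equation}\label{eq:avg}
 \sum_jr_j\big(\beta_j^{(k)}\big)^2\le\varepsilon+\|s\|\,\|\beta^{(k)}\|_4^2\le K\varepsilon,\qquad0\le k\le n .
\end{equation}

\medskip\noindent\emph{Step 3: from the residuals to the resolvent.}
Apply Theorem~\ref{th:fp} with $S_i=x_ix_i^T$ and $f_i=u$. For $j\ne k$, \eqref{eq:sm} and $G_k\ge G\ge I_p/N$ give
\[
 J_{kj}=\frac{W_j(x_j^TGx_k)^2}{n\,x_k^TGx_k}=b_k\,\frac{W_j(x_j^TG_kx_k)^2}{n\,x_k^TG_kx_k}\le N\big(\beta_j^{(k)}\big)^2 .
\]
By \eqref{eq:fp} and \eqref{eq:avg}, it follows that $\delta_j:=d(\hat\Delta_j,D_j)\le2Nr_j+K\varepsilon$.

Finally, $zQ_z=Q^X(u(\hat\Delta)/z)$ and $G'=Q^X(u(D)/z)$, and $u/z$ is stable. Lemma~\ref{lem:comp} and \eqref{eq:avg} with $k=0$ give
\[
 |\zeta|\le\sum_j\delta_j\big(\beta_j^{(0)}\big)^2\le K\varepsilon .
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{An equivalent independent of the signal}

What remains is deterministic. As in \cite[Proposition~4.8]{LC}, we treat $m$ as a perturbation. We have
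\[
 M_i-\tau_iC_i=m\nu_i^T+\nu_im^T,\qquad\nu_i=\sqrt{\tau_i}\mu_i+\frac m2,\qquad\|\nu_i\|\le K(1+\tau_i).
\]
We use two observations.

\begin{enumerate}
\item[(A)] Let $f$ be stable with $f(t)\le K/(1+t)$. If $s,t\ge c\tau_i$ and $|s-t|\le K(1+\tau_i)/n$, then
\[
 \tau_i|f(s)-f(t)|\le\tau_if(s)\,d(s,t)\le K/n .
\]
\item[(B)] Let $0\le v,v^0\le K$ with $\tau_i|v_i-v_i^0|\le K/n$ for all $i$. The vector $\nu=\frac1n\sum_iv_i\nu_i$ is bounded, and
\[
 \big\|Q^M(v)^{-1}-Q^{\tau C}(v^0)^{-1}-m\nu^T-\nu m^T\big\|\le K/n .
\]
By the resolvent identity, $Q^M(v)-Q^{\tau C}(v^0)$ is the sum of a matrix of rank at most two and norm $O(\|m\|)$, and of a matrix of norm $O(1/n)$. In particular its nuclear norm is $O(1)$.
\end{enumerate}

\begin{lemma}\label{lem:signal}
Let $f_i,f_i^0$ be stable mappings bounded by $K/(1+t)$, with $\tau_i\sup|f_i-f_i^0|\le K/n$. The solutions of $\Delta=I^M(f(\Delta))$ and $\Delta^0=I^{\tau C}(f^0(\Delta^0))$ satisfy
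\[
 \Delta_i,\Delta_i^0\ge c\tau_i,\qquad|\Delta_i-\Delta_i^0|\le K(1+\tau_i)/n .
\]
\end{lemma}

\begin{proof}
The lower bounds are \eqref{eq:lower}. Put $v=f(\Delta)$, and take the trial point $D_i=\frac{\tau_i}n\tr(C_iQ^M(v))$. Then $c\tau_i\le D_i\le K\tau_i$, and
\[
 |\Delta_i-D_i|=\frac2n\,|m^TQ^M(v)\nu_i|\le K(1+\tau_i)/n .
\]
By (A), $v^0=f^0(D)$ satisfies $\tau_i|v_i-v_i^0|\le K/n$. By (B), $|D_i-I^{\tau C}(v^0)_i|\le K\tau_i/n$. The residuals of $D$ in the equation for $\Delta^0$ are therefore $O(1/n)$. Theorem~\ref{th:fp} gives $d(\Delta_i^0,D_i)\le K/n$, so that $|\Delta_i^0-D_i|\le K\tau_i/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Apply Lemma~\ref{lem:signal} with $f_i=f_i^0=g$, for which the solutions are $L$ and $L^0$. Observation (A) for $h$ gives $\tau_i|W_i-W_i^0|\le K/n$.

We may then apply the lemma a second time, with
\[
 f_i(t)=(t+z/W_i)^{-1},\qquad f_i^0(t)=(t+z/W_i^0)^{-1},
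\]
since $|f_i-f_i^0|\le|W_i-W_i^0|/z$. By (A), the vectors $v=f(\Delta)$ and $v^0=f^0(\Delta^0)$ satisfy the hypothesis of (B). By \eqref{eq:scale}, $Q^M(v)=z\tilde Q_z^M(W)$ and $Q^{\tau C}(v^0)=z\tilde Q_z^C(U)$. So (B) is the announced decomposition. It implies
\[
 \big|\tr\big(A(\tilde Q_z^M(W)-\tilde Q_z^C(U))\big)\big|\le K\|m\|\|A\|+K/n,
\]
and \eqref{eq:printed} follows from (ii).
\end{proof}

\begin{remark}
When $\min_i\tau_i\ge c$, we have $\|M_i\|\le K\tau_i$, so $\|Q^M(v)-Q^M(v^0)\|\le K/n$ in the last proof. Part (ii) then holds for every $A$ with $\tilde Q_z^M(W)$ replaced by
\[
 \Big(zI_p+\frac1n\sum_{i=1}^n\frac{U_i\,M_i/\tau_i}{1+\Lambda_z^C(U)_iU_i}\Big)^{-1}.
\]
This is the matrix of \cite{LC}, with the same $U$ and $\Lambda_z^C(U)$, in which $C_i$ is replaced by the second moment of $z_i+m/\sqrt{\tau_i}$.
\end{remark}

\section{Conclusion}

The robust scatter matrix, the deterministic equivalent for fixed weights and the limiting weights all solve an equation $\Delta=I^S(f(\Delta))$ with $f$ stable. Lemma~\ref{lem:comp} bounds the distance from a trial point to the solution using only the resolvent at the trial point. For the robust scatter matrix, that resolvent has deterministic weights. The dependence between $\hat\Delta$ and the data therefore never has to be analyzed, and this is what keeps the proof short.

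\end{document}
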